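\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{clr}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}

\begin{document}
\title{Exact A Posteriori Confidence Levels for Convex Scenario Programs with Validation Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The risk of a scenario solution can be certified from its complexity and from its violations on validation data. Shang and You bounded the failure probability of any such certificate by a variational problem. Under their hypotheses, we determine the worst-case failure probability exactly. It is the value of an optimal stopping problem for uniform order statistics, and it can be smaller than the variational bound by an arbitrarily large factor. We then remove the non-degeneracy assumption. Without validation, the worst case of every certificate is a boundary-crossing probability. With validation, we construct certificates that hold for all convex programs of a given dimension and of which no entry can be lowered. A Dvoretzky--Kiefer--Wolfowitz inequality for scenario programs follows. Finally, we show that the stopping formula fails for some certificates when degeneracy and validation occur together, and that an exact formula for this case in unrestricted dimension would determine the Tur\'an densities of hypergraph cliques.
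\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{ecisions} in control and optimization often have to be made when the uncertainty is known only through samples. The scenario approach enforces one constraint per sample and then bounds the risk, that is, the probability that a new constraint is violated \cite{CC05}. For convex programs the sharp a priori bound depends only on the dimension \cite{CG08}; see also \cite{Cal10}. The wait-and-judge theory \cite{CG18,GC22} replaces the dimension by the observed number of support constraints. Shang and You \cite{SY} let the certificate depend also on the outcome of validation tests. Their main result bounds the failure probability of an arbitrary certificate, for non-degenerate programs, through the dual of a moment problem.

Later work on certificates without validation has gone in two directions. Non-degeneracy was removed in \cite{CG23,GC24}, where the dual variables are restricted to be nonnegative. Garatti and Campi \cite{GC26} used this dual to obtain a margin of order $N^{-1/2}$ for preferent compression schemes, which are more general than the programs considered here. As for tightness, Paccagnan and Tirlea \cite{PT} showed by an order-statistics construction that the particular certificate of \cite{CG23} is tight among such schemes. Calafiore \cite{Cal26} expressed the law of the risk through the complexity distributions of the given problem at all sample sizes. These results do not give the worst-case confidence of a general certificate.

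In this article we compute that confidence. The moment conditions overlook the fact that solutions are ordered by their cost, and this order imposes further inequalities. The contributions are as follows.
\begin{itemize}
\item Theorem~\ref{thm:exact} replaces the main inequality of \cite{SY} by an exact formula, for every certificate, dimension and validation size.
\item Theorem~\ref{thm:deg} is a comparison inequality that needs no non-degeneracy. It gives the exact worst case of every certificate without validation (Corollary~\ref{cor:M0}) and a closed-form certificate with validation (Corollary~\ref{cor:dkw}).
\item Theorem~\ref{thm:pareto} gives unimprovable certificates with validation for all convex programs in $\R^d$.
\item Section~\ref{sec:limits} disproves the natural extensions of these results.
\end{itemize}

We use the skew set-pair inequality \cite{Fr,Ka} and the exterior-algebra method of \cite{Lo,Ka}. Closely related counts appear in proofs of the upper bound theorem for polytopes \cite{AK,Cl} and in the sampling theory of LP-type problems \cite{GW}. Our extremal programs realize, in a fixed dimension, sequential rules of the kind used in \cite{PT}.

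Section~\ref{sec:2} fixes the setting, Section~\ref{sec:3} contains the main results, Section~\ref{sec:4} gives case studies, and the last section concludes.

\textit{Notations and Definitions}. We write $[n]=\{1,\dots,n\}$ and $B_N(t;m)=\sum_{i=0}^m\binom Ni t^i(1-t)^{N-i}$. The order statistics of $N$ independent uniform variables on $[0,1]$ are $U_1<\dots<U_N$, and $U_0=0$. As usual in this theory, all events considered are assumed measurable.

\section{Preliminaries}\label{sec:2}
\subsection{Scenario Programs}
Given independent scenarios $\delta^{(1)},\dots,\delta^{(m)}$ with law $\Pb$, consider
\begin{equation}\label{eq:SP}
\min_{x\in\mathcal X}J(x)\quad{\rm s.t.}\quad f(x,\delta^{(i)})\le0,\ i\in[m].
\end{equation}
The program is \emph{convex} if $\mathcal X\subseteq\R^d$ is closed and convex and $J$ and $f(\cdot,\delta)$ are convex. The risk of $x$ is $V(x)=\Pb\{f(x,\delta)>0\}$.

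\begin{ass}\label{ass:1}
For every $m\ge0$ and every sample, \eqref{eq:SP} has a unique optimal solution $x_m^*$.
\end{ass}

This assumption is in force throughout. The \emph{complexity} $s_m^*$ is the least size of a sub-sample with solution $x_m^*$. For convex programs $s_m^*\le d$; this classical fact also follows from Lemma~\ref{lem:refine}. A \emph{support constraint} is one whose removal changes the solution.

\begin{ass}[Non-Degeneracy]\label{ass:2}
For every $m$, almost surely, the support constraints alone have solution $x_m^*$.
\end{ass}

Every sub-sample with solution $x_m^*$ contains all support constraints. Hence, under Assumption~\ref{ass:2}, $s_m^*$ is their number, as in \cite{SY}. We abbreviate $s=s_N^*$ and $V=V(x_N^*)$.

\subsection{Certificates with Validation Tests}
Let $r$ be the number of violations of $x_N^*$ among $M\ge0$ further independent scenarios. A \emph{certificate} is a $[0,1]$-valued array $\epsilon(k,l)$, and it \emph{fails} if $V>\epsilon(s,r)$. Given the design sample, $r$ is binomial. The failure probability is therefore $\E\,\psi(s,V)$, where
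\begin{equation}\label{eq:psi}
\psi(k,v)=\sum_{l=0}^M\binom Ml v^l(1-v)^{M-l}\one\{v>\epsilon(k,l)\}.
\end{equation}
Each $\psi(k,\cdot)$ is lower semicontinuous. Put $\phi_k(v)=\binom Nk(1-v)^{N-k}\psi(k,v)$. For non-degenerate convex programs of complexity at most $\zeta<N$, \cite[Theorem 3]{SY} bounds the failure probability by
\begin{equation}\label{eq:SY}
\beta^*=\inf\Big\{g(1):\ g\in C^\zeta[0,1],\ \frac{g^{(k)}(t)}{k!}\ge\phi_k(1-t)\ \text{ for } t\in[0,1],\ 0\le k\le\zeta\Big\}.
\end{equation}

\subsection{Finite Populations}
Fix $n$ scenarios. For $S\subseteq[n]$, let $x(S)$ be the solution of the corresponding sub-sample. Let $R(x)\subseteq[n]$ index the scenarios violated by $x$. List the distinct solutions by nondecreasing cost. By uniqueness,
\begin{equation}\label{eq:first}
x(S)\text{ is the first }x\text{ in the list with }S\cap R(x)=\emptyset.
\end{equation}
The \emph{class} of $x$ is $\{S:x(S)=x\}$. For disjoint $I,R\subseteq[n]$, the \emph{cell} $(I,R)$ is $\{S:I\subseteq S,\ S\cap R=\emptyset\}$. An \emph{ordered partition} is a list of cells $(I_c,R_c)$ that partition the subsets of $[n]$, such that every set disjoint from $R_c$ lies in cell $c$ or in an earlier cell. In particular, $I_{c'}\cap R_c\ne\emptyset$ for $c<c'$.

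Under Assumption~\ref{ass:2}, almost surely, the class of $x$ is the cell $(I,R(x))$, where $I$ indexes the support constraints of $[n]\setminus R(x)$. The classes then form an ordered partition, and the sets $I_c$ are exactly the sub-samples whose complexity equals their size. Following \cite{CG18}, put
\[
F_k(v)=\Pb^k\{V(x_k^*)\le v,\ s_k^*=k\}.
\]
Taking $n=m$ and summing over the cell that contains $[m]$ gives the known identity
\begin{equation}\label{eq:rep}
\E\,\varphi(s_m^*,V(x_m^*))=\sum_{k=0}^m\binom mk\int_{[0,1]}(1-v)^{m-k}\varphi(k,v)\,\dd F_k(v)
\end{equation}
for bounded measurable $\varphi$.

\section{Main Results}\label{sec:3}
\subsection{Exact Confidence Level for Non-Degenerate Programs}
Fix $1\le\zeta\le\min\{d,N\}$. Define $w_\zeta=\phi_\zeta$ and, for $k=\zeta-1,\dots,0$,
\begin{equation}\label{eq:DP}
w_k(u)=\sup_{u\le v\le1}\Big\{\phi_k(v)+(k+1)\int_u^v w_{k+1}(t)\,\dd t\Big\}.
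\end{equation}
Put $\gamma(\epsilon)=w_0(0)$.

\begin{thm}\label{thm:exact}
Consider the convex programs in $\R^d$ that satisfy Assumption~\ref{ass:2} and have $s_m^*\le\zeta$ almost surely for all $m$. For every $M\ge0$ and every certificate $\epsilon$, the supremum over these programs and their distributions is
\[
\sup\ \Pb^{N+M}\{V>\epsilon(s,r)\}=\gamma(\epsilon).
\]
The upper bound does not require convexity.
\end{thm}

The recursion describes a stopping problem. A \emph{rule} consists of measurable maps $\theta_k(u)\in[u,1]$, $k<\zeta$. Let $\kappa$ be the first $k<\zeta$ with $U_{k+1}\ge\theta_k(U_k)$, and put $\tau=\theta_\kappa(U_\kappa)$. If there is no such $k$, put $(\kappa,\tau)=(\zeta,U_\zeta)$. The density of $(U_1,\dots,U_k)$ on the event that the other points exceed $v\ge U_k$ is $k!\binom Nk(1-v)^{N-k}$. Thus $\E\,\psi(\kappa,\tau)$ is computed by \eqref{eq:DP} with $v=\theta_k(u)$ in place of the supremum. In particular,
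\begin{equation}\label{eq:rule}
\E\,\psi(\kappa,\tau)\le\gamma(\epsilon)\quad\text{for every rule.}
\end{equation}

The next lemma supplies the inequalities that are missing from the moment problem.

\begin{lemma}\label{lem:G}
Under Assumption~\ref{ass:2}, for all $K\ge0$ and $v\in[0,1]$,
\[
G_K(v):=v^K-\sum_{k=0}^K\binom Kk\int_{[0,v]}(v-u)^{K-k}\,\dd F_k(u)\ge0,
\]
and $G_K(1)=0$.
\end{lemma}
\begin{proof}
The equality is \eqref{eq:rep} with $m=K$ and $\varphi=1$. For the inequality we use the following theorem \cite{Fr,Ka}. If $(A_i,A_i')$ are pairs of disjoint sets of sizes $K$ and $L$, and $A_j\cap A_i'\ne\emptyset$ for $i<j$, then there are at most $\binom{K+L}K$ pairs.

Take a population of size $n$, and write $k_c=|I_c|$ and $m_c=|R_c|$. For each cell with $k_c\le K$ and $m_c\le L$, introduce $K+L-k_c-m_c$ new elements. Distribute them between $I_c$ and $R_c$ in all ways that produce sizes $K$ and $L$. List the resulting pairs in the order of their cells. Pairs from different cells satisfy the intersection condition because the partition is ordered. Pairs from one cell satisfy it through the new elements. Hence
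\[
\sum_{c:\ k_c\le K,\ m_c\le L}\binom{K-k_c+L-m_c}{K-k_c}\le\binom{K+L}K.
\]
A given $k$-set is some $I_c$, with risk in $\dd u$, with probability $\dd F_k(u)$. Then $m_c$ is binomial with parameters $n-k$ and $u$. Take expectations, put $L=\lfloor vn\rfloor$, multiply by $K!/n^K$ and let $n\to\infty$. The law of large numbers and Fatou's lemma give the claim with $[0,v)$ in place of $[0,v]$. For $v<1$, apply this at $v'>v$ and let $v'\downarrow v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Upper bound.} Let $A_0$ be the unit mass at $0$. For $k\ge1$, let $A_k$ be the measure with density $kG_{k-1}\ge0$. Integrating the definition of $G_{k-1}$ shows that, as distribution functions,
\[
A_k-F_k=G_k\qquad(k\ge0).
\]
So $A_k$ and $F_k$ have equal mass, and $F_k\le A_k$. Since $F_{\zeta+1}=0$, also $A_{\zeta+1}=0$. By right continuity $G_\zeta=0$, that is, $F_\zeta=A_\zeta$.

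Let $k<\zeta$ and $W(u)=(k+1)\int_0^uw_{k+1}$. The function $w_k+W$ is nonincreasing by \eqref{eq:DP}, so
\[
\int(w_k+W)\,\dd F_k\le\int(w_k+W)\,\dd A_k .
\]
By Fubini's theorem,
\[
\int W\,\dd(F_k-A_k)=(k+1)\int_0^1w_{k+1}G_k\,\dd t=\int w_{k+1}\,\dd A_{k+1}.
\]
Consequently $\int w_k\,\dd F_k\le\int w_k\,\dd A_k-\int w_{k+1}\,\dd A_{k+1}$. Summing over $k<\zeta$, and using $F_\zeta=A_\zeta$, $\phi_k\le w_k$ and \eqref{eq:rep}, we get
\[
\E\,\psi(s,V)=\sum_{k=0}^\zeta\int\phi_k\,\dd F_k\le\int w_0\,\dd A_0=\gamma(\epsilon).
\]

\emph{Lower bound, Step 1: grid rules.} Restrict $v$ in \eqref{eq:DP} to a dyadic grid $T\ni0,1$. As the grid is refined, the restricted values increase to $w_k$. This follows by backward induction from monotone convergence and the lower semicontinuity of $\phi_k$. The least maximizer $\theta_k(u)\in T$ is constant between consecutive grid points. It therefore suffices to approach $\E\,\psi(\kappa,\tau)$ for such a rule.

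\emph{Step 2: a smooth version of the rule.} Let $\delta$ be uniform on $[0,1]$ and let $\eta>0$ be small. Fix a nonincreasing, piecewise polynomial $C^2$ function $\chi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. Put
\[
q(\delta,t)=\delta+2\chi((\delta-t)/\eta).
\]
Let $a_1\equiv\theta_0(0)$. For $2\le j\le\zeta$, choose $a_j\in C^2(\R)$ such that, on $[0,1]$, we have $t\le a_j(t)\le1$, $a_j(t)=t$ for $t\in T$, and $a_j(t)=\theta_{j-1}(t)$ when ${\rm dist}(t,T)\ge\eta$. For a sample of any size, define $t_0=0$ and
\begin{equation}\label{eq:t}
t_j=\min\Big\{a_j(t_{j-1}),\ \min_iq(\delta^{(i)},t_{j-1})\Big\},\qquad j\in[\zeta].
\end{equation}
Then $0\le t_1\le\dots\le t_\zeta\le1$.

\emph{Step 3: a convex program that computes \eqref{eq:t}.} For $x\in\R^\zeta$, put $t_0(x)=0$ and $t_j(x)=x_j+C_j\sum_{i<j}x_i^2$. We choose the constants $C_j$ and a box $\prod_j[-\rho_j,1]$ successively. Given the first $j-1$ sides, take $C_j$ so large that
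\[
t_j(x)-a_j(t_{j-1}(x))\qquad\text{and}\qquad t_j(x)-q(\delta,t_{j-1}(x))
\]
are convex on the box for all $\delta$. This is possible because the subtracted terms depend only on $x_1,\dots,x_{j-1}$ and have bounded Hessians there. Then take $\rho_j$ so large that $t_1(x),\dots,t_j(x)\in[0,1]$ implies $x_j\ge-\rho_j$.

Let $\mathcal X$ be the part of the box where the first of these functions is nonpositive for all $j$. Let $f(x,\delta)$ be the maximum over $j$ of the second. It is convex and Lipschitz on the box, so it has a convex extension to $\R^\zeta$.

For any sample, the constraints in the box read $x_j\le c_j(x_1,\dots,x_{j-1})$, with Lipschitz constants independent of the sample. The point $x^*$ that satisfies them all with equality lies in the box and has $t_j(x^*)=t_j$. For a feasible $x$ with slacks $\sigma_j\ge0$, induction gives
\[
|x_j^*-x_j-\sigma_j|\le\Lambda\sum_{i<j}\sigma_i,
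\]
with $\Lambda$ independent of the sample. For $J(x)=-\sum_j\lambda^jx_j$ we obtain $J(x)-J(x^*)\ge\sum_i\sigma_i(\lambda^i-\Lambda\sum_{j>i}\lambda^j)$. So $x^*$ is the unique optimum if $\lambda>0$ is small. If $d>\zeta$, fix the additional coordinates at zero.

\emph{Step 4: non-degeneracy.} Call a scenario a winner if it attains one of the minima in \eqref{eq:t}. A winner of an earlier stage has $\delta\le t_{j-1}$, so it contributes at least $2$ at stage $j$ and cannot win again. For each of the finitely many patterns of earlier winners, $t_{j-1}$ is a fixed function of those scenarios. The other scenarios are independent of them, and $q(\cdot,t)$ has finite level sets. Hence, almost surely, each minimum in \eqref{eq:t} is attained exactly once. Removing a winner then changes the solution, and the winners alone reproduce it. Thus Assumption~\ref{ass:2} holds, and the complexity is the number of winners, which is at most $\zeta$.

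\emph{Step 5: the limit.} The set of scenarios violated by $x^*$ lies in $[0,t_\zeta)$ and contains each $[t_{j-1}+\eta,t_j)$. So $t_\zeta-\zeta\eta\le V\le t_\zeta$. Fix $N$ distinct scenarios outside $T$, with order statistics $U_k$. For small $\eta$, \eqref{eq:t} gives $t_j=U_j$ for $j\le\kappa$ and $t_j=\tau$ afterwards, with exactly $\kappa$ winners. Hence $(s,V)\to(\kappa,\tau)$ almost surely as $\eta\to0$. Fatou's lemma and lower semicontinuity give $\liminf\E\,\psi(s,V)\ge\E\,\psi(\kappa,\tau)$.
\end{proof}

\begin{rem}
Since $\beta^*$ in \eqref{eq:SY} is a valid bound, $\gamma(\epsilon)\le\beta^*$. Section~\ref{sec:gap} shows that the ratio is unbounded. The proof uses only that $\psi$ is bounded, nonnegative and lower semicontinuous. So it also gives the exact confidence of two-sided certificates, and of certificates that are checked after each of the $M$ validation tests.
\end{rem}

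\subsection{Removal of the Non-Degeneracy Assumption}
A \emph{boundary} is a sequence $0\le b_0\le\dots\le b_{D-1}<1$ with $D\le N$. For $k<D$, define
\begin{equation}\label{eq:h}
h(k,v)=\Pb\{U_{j+1}>b_j\text{ for some }k\le j<D\mid U_k=v\}.
\end{equation}
The conditioning means that $U_{k+1},\dots,U_N$ are the order statistics of $N-k$ uniform points on $[v,1]$. Put $h(k,v)=0$ for $k\ge D$. For $k<D$, the function $h(k,\cdot)$ is continuous and nondecreasing, and it equals $1$ exactly on $[b_k,1]$. The number $h(0,0)$ is the probability that the order statistics cross the boundary.

\begin{thm}\label{thm:deg}
The following hold without Assumption~\ref{ass:2}.

(i) For every program, convex or not, $\E\,h(s,V)\le h(0,0)$.

(ii) For every convex program in $\R^d$, if $D=d$, then
\[
\E\,h(s,V)+\Pb^N\{s=d,\ V>b_{d-1}\}\le h(0,0).
\]
\end{thm}

For a constant boundary, (ii) implies the bound $\Pb^N\{V>b\}\le B_N(b;d-1)$ of \cite{CG08}.

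The proof counts dimensions in a large finite population. Put $\ell_k=\lceil b_kn\rceil$, with $n$ so large that $k+\ell_k\le n$ for $k<D$. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. For $\alpha=\sum_S\alpha_Se_S\in\bigwedge^N\R^n$, the \emph{support} of $\alpha$ is the family of $N$-sets with $\alpha_S\ne0$. Let $y_1,\dots,y_n$ be the columns of an $n\times n$ matrix all of whose square minors are nonzero. Define
\[
Y_k={\rm span}\{y_1,\dots,y_{k+\ell_k}\},\qquad Q_k=\textstyle\bigwedge^{k+1}Y_k\wedge\bigwedge^{N-k-1}\R^n .
\]
The restriction of $Y_k$ to any set of coordinates has full rank. We need three lemmas, of which the last two serve only for (ii).

\begin{lemma}\label{lem:contract}
Let $\alpha\in Q_k$, and let $I,R$ be disjoint with $|I|=k$ and $|R|\ge\ell_k$. If every set in the support of $\alpha$ that contains $I$ is disjoint from $R$, then no set in the support contains $I$.
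\end{lemma}
\begin{proof}
Let $Y'$ consist of the vectors of $Y_k$ that vanish on $I$. It has codimension $k$ in $Y_k$, so $\alpha$ lies in the ideal generated by $Y'$. Contraction with the $i$-th coordinate functional, $i\in I$, is an antiderivation that kills $Y'$, and hence preserves this ideal. Applying all these contractions shows that the ideal contains
\[
\alpha'=\sum_{S\supseteq I}\pm\alpha_Se_{S\setminus I}.
\]
By hypothesis $\alpha'\in\bigwedge\R^Z$, where $Z=[n]\setminus(I\cup R)$. Since $|I\cup R|\ge\dim Y_k$, we have $Y'\cap\R^Z=0$. Choose a linear projection onto $\R^Z$ that kills $Y'$. The induced algebra homomorphism both fixes and kills $\alpha'$, so $\alpha'=0$.
\end{proof}

The next lemma is a relative form of Wegner's collapsing theorem for convex sets \cite{We}.

\begin{lemma}\label{lem:refine}
For a convex program in $\R^d$ and any population, there is an ordered partition with $|I_c|\le d$ that subdivides the classes and respects their order. Each cell in the class of $x$ has $R_c\supseteq R(x)$.
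\end{lemma}
\begin{proof}
Fix a solution $x$ and put $Z=[n]\setminus R(x)$. Let $\mathcal K_0$ be the convex cone generated by the vectors $x(S)-x$ with $S\subseteq Z$. For $i\in Z$, let $\mathcal K_i$ be generated by those with $i\in S$. These cones are polyhedral. Every $x(S)\ne x$ with $S\subseteq Z$ costs less than $x$, so $x$ is outside the convex hull of these points. Hence some $\xi$ satisfies $\xi^{\rm T}y<0$ on $\mathcal K_0\setminus\{0\}$.

A set $S\subseteq Z$ is outside the class of $x$ if and only if $\mathcal K_0\cap\bigcap_{i\in S}\mathcal K_i\ne\{0\}$. Indeed, $x(S)-x$ belongs to the intersection. Conversely, for a nonzero $y$ in it and small $t>0$, convexity shows that $x+ty$ is feasible for $S$ and costs less than $x$.

Describe each cone by finitely many rows $a^{\rm T}y\le0$. For $S\subseteq Z$, minimize $\xi^{\rm T}y+\|y\|^2$ subject to the rows of $\mathcal K_0$ and of $\mathcal K_i$, $i\in S$. The value is zero in the class and negative outside it. Now replace the right-hand sides by small positive numbers. The values converge as these numbers tend to zero, so we may assume that every value in the class still exceeds every value outside it. We may also assume that the rows active at any point are linearly independent, since this excludes only finitely many hyperplanes of right-hand sides.

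Let $y$ be one of the resulting optima. Its Lagrange multipliers are unique, and at most $d$ are positive. Let $I_y$ consist of the $i\in Z$ that own a row with positive multiplier. Let $R_y$ consist of $R(x)$ and the $i\in Z$ that own a row violated by $y$. By the Karush--Kuhn--Tucker conditions, the sets with optimum $y$ form exactly the cell $(I_y,R_y)$. Each such cell lies inside or outside the class; list those inside by nondecreasing value. A set disjoint from $R_y$ has optimum $y$ or a smaller value. So it lies in this cell, in an earlier cell of the class, or, by \eqref{eq:first}, in an earlier class. Concatenating the lists proves the lemma.
\end{proof}

\begin{lemma}\label{lem:depth}
Let the program be convex in $\R^d$, let $D=d$, and let $0\ne\alpha\in Q_{d-1}$. The last solution $x$ whose class meets the support of $\alpha$ satisfies $|R(x)|<\ell_{d-1}$.
\end{lemma}
\begin{proof}
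Put $L=\ell_{d-1}$ and $Y=Y_{d-1}$. Use the partition of Lemma~\ref{lem:refine}, with $k_c=|I_c|$ and $m_c=|R_c|$. Call a cell light if $m_c<L$.

For a light cell, $k_c+m_c\le d-1+L=\dim Y$. So for each $i\in I_c$ there is $z_i\in Y$ that agrees with $e_i$ on $I_c\cup R_c$. The vectors of $Y$ that vanish on $I_c\cup R_c$ form a space $Y'$ of dimension $d-1+L-k_c-m_c$. With $Z=[n]\setminus(I_c\cup R_c)$, put
\[
E_c=\Big(\bigwedge_{i\in I_c}z_i\Big)\wedge\textstyle\bigwedge^{d-k_c}Y'\wedge\bigwedge^{N-d}\R^Z\subseteq Q_{d-1}.
\]
Elements of $E_c$ are supported on sets disjoint from $R_c$, hence on cell $c$ and earlier cells. For $\omega\in\bigwedge\R^Z$, the component of $(\bigwedge_i z_i)\wedge\omega$ on cell $c$ is $e_{I_c}\wedge\omega$. Therefore the sum of the $E_c$ is direct, and the last cell met by any nonzero element of the sum is light. As $R_c\supseteq R(x)$, it suffices to show that this sum is all of $Q_{d-1}$.

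Let $p_i(j)$ be the coefficient of $z^j$ in $(1-z)^{-i}$. The dimension of $Q_{d-1}$ counts the $N$-subsets of $[n]$ whose $d$-th member is preceded by $j<L$ non-members. Similarly, $\dim E_c$ counts the $(N-k_c)$-subsets of $[n-k_c-m_c]$ with at least $d-k_c$ members among the first $\dim Y'$ positions. Thus
\[
\dim Q_{d-1}=\sum_{j<L}p_d(j)\binom{n-d-j}{N-d},\qquad
\dim E_c=\sum_{j<L}p_{d-k_c}(j-m_c)\binom{n-d-j}{N-d}.
\]
Because the cells partition all subsets, $\sum_c(1-z)^{k_c}z^{m_c}=1$. Dividing by $(1-z)^d$ gives $\sum_cp_{d-k_c}(j-m_c)=p_d(j)$, and only light cells contribute when $j<L$. Hence $\sum_c\dim E_c=\dim Q_{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Say that an $N$-set $P\subseteq[n]$ \emph{crosses} if $|P\cap[k+\ell_k]|\le k$ for some $k<D$. Let $Q$ be spanned by the products $\bigwedge_{i\in P}y_i$ over the sets that do not cross. Then $Q\subseteq Q_k$ for all $k<D$, and the codimension of $Q$ is the number of crossing sets.

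Fix a total order of the subsets of $[n]$ that refines their size. For an $N$-set $S$, let $I(S)$ be its first subset with solution $x(S)$. Fix also a total order $\prec$ of $[n]$. Start from $I'=I(S)$ and $R'=R(x(S))$, and scan the remaining indices in the order $\prec$. Add each index to $I'$ if it belongs to $S$, and to $R'$ otherwise. Call $S$ \emph{bad} if at some stage $|I'|=j<D$ and $|R'|\ge\ell_j$. In case (ii), call $S$ bad also if $|R(x(S))|\ge\ell_{d-1}$.

We claim that no nonzero $\alpha\in Q$ is supported on bad sets. Suppose otherwise. Select $S$ in the support by three successive criteria: $x(S)$ is last; $I(S)$ is first; the indicator word of $S$, read in the order $\prec$, is lexicographically largest. In case (ii), Lemma~\ref{lem:depth} gives $|R(x(S))|<\ell_{d-1}$. So in both cases the scan of $S$ reaches a pair $(I',R')$ with $|I'|=j<D$ and $|R'|\ge\ell_j$.

Let $S'\supseteq I'$ be in the support. Since $S'\supseteq I(S)$, its solution is not earlier than $x(S)$, by \eqref{eq:first}. Hence $x(S')=x(S)$, so $S'$ is disjoint from $R(x(S))$. The second criterion gives $I(S')=I(S)$. If $S'$ contained a scanned index outside $S$, its word would be larger than that of $S$. Therefore $S'\cap R'=\emptyset$. Lemma~\ref{lem:contract} now says that no set in the support contains $I'$. But $S$ does, and the claim follows. Comparing dimensions,
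\begin{equation}\label{eq:count}
\#\{\text{bad }N\text{-sets}\}\le\#\{\text{crossing }N\text{-sets}\}.
\end{equation}

Now draw the population from $\Pb^n$, let $\prec$ be induced by independent uniform marks on $[0,1]$, and choose $S$ uniformly among the $N$-sets. By \eqref{eq:count}, the probability that $S$ is bad is at most the fraction of crossing sets. This fraction tends to $h(0,0)$ as $n\to\infty$.

Condition on $S$ and its scenarios, which form an ordinary sample with complexity $s$ and risk $V$. When the scan reaches the mark $u$, the ratio $|R'|/n$ is $V+(1-V)u+o(1)$ in probability, by the law of large numbers. The $N-s$ indices in $S\setminus I(S)$ have independent uniform marks. So the values of $|R'|/n$ at which $I'$ grows converge in law to the order statistics of $N-s$ uniform points on $[V,1]$. The lower limit of the conditional probability that $S$ is bad is thus at least $h(s,V)$. In case (ii) it is $1$ whenever $V>b_{d-1}$. Fatou's lemma completes the proof.
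\end{proof}

\begin{clr}\label{cor:M0}
Let $M=0$ and $d\le N$. For an arbitrary certificate $\epsilon(0),\dots,\epsilon(d)$, put $b_k=\min_{k\le j\le d}\epsilon(j)$. Over all convex programs in $\R^d$, degenerate or not,
\[
\sup\ \Pb^N\{V>\epsilon(s)\}=\Pb\{U_{k+1}>b_k\text{ for some }k<d\}.
\]
\end{clr}
\begin{proof}
If $\epsilon(d)<1$, the upper bound follows from Theorem~\ref{thm:deg}(ii). If $\epsilon(d)=1$, apply Theorem~\ref{thm:deg}(i) to the entries $b_k<1$.

For the lower bound take $\zeta=d$ and $\theta_k(u)=\min\{1,\max\{u,\epsilon(k)+\eta\}\}$. If $U_{k+1}>b_k+\eta$ for some $k<d$, then either $U_{j+1}>\epsilon(j)+\eta$ for some $j<d$, or $U_d>\epsilon(d)$. In both cases $\tau>\epsilon(\kappa)$ almost surely. Let $\eta\to0$ and use \eqref{eq:rule} and Theorem~\ref{thm:exact}.
\end{proof}

\begin{clr}\label{cor:dkw}
For every program, convex or not, all $N\ge1$, $M\ge0$ and $0<\beta\le1/2$,
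\[
\Pb^{N+M}\Big\{V>\frac{s+r}{N+M}+\sqrt{\frac{\log(1/\beta)}{2(N+M)}}\Big\}\le\beta .
\]
\end{clr}
\begin{proof}
Let $\lambda$ be the square root. We may write $r=\varrho(V)$, where $\varrho(v)$ counts the points in $[0,v]$ among $M$ further independent uniform points. Let $\widehat F$ be the empirical distribution function of these points together with $U_1,\dots,U_N$. Put $\mathcal E=\{\sup_{v\in[0,1]}(v-\widehat F(v))>\lambda\}$. Massart's inequality \cite{Ma} states that $\Pb(\mathcal E)\le\exp(-2(N+M)\lambda^2)=\beta$.

Condition on $\varrho$, and put $\Gamma_k=\{v\in[0,1]:v>(k+\varrho(v))/(N+M)+\lambda\}$. Failure means $V\in\Gamma_s$. If $\Gamma_N\ne\emptyset$, then $\mathcal E$ is certain. Otherwise the numbers $b_k=\inf\Gamma_k$, taken over the nonempty $\Gamma_k$, form a boundary. Failure implies $h(s,V)=1$, while $U_{k+1}>b_k$ implies $\mathcal E$. By Theorem~\ref{thm:deg}(i), the conditional failure probability is at most that of $\mathcal E$. Average over $\varrho$.
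\end{proof}

\begin{rem}
For $M=0$ and $d=N$, Corollary~\ref{cor:M0} shows that the worst-case failure probability of this certificate is exactly $\Pb(\mathcal E)$. By Smirnov's limit theorem it tends to $\beta$ as $N\to\infty$. For scenario programs, this identifies the best constant in the $O(N^{-1/2})$ margin of \cite{GC26}.
\end{rem}

\subsection{Unimprovable Certificates and Fundamental Limits}
Let $D=d\le N$, and choose any boundary with $b_0>0$ and $h(0,0)=\beta$. Define $\epsilon_b(d,l)=b_{d-1}$ and
\begin{equation}\label{eq:cert}
\epsilon_b(k,l)=\min\{v\in[0,1]:\ h(k,v)\ge B_M(v;l)\},\qquad k<d.
\end{equation}
Then $0<\epsilon_b(k,l)\le\epsilon_b(k,M)=b_k$ for $k<d$.

\begin{thm}\label{thm:pareto}
(i) For every convex program in $\R^d$, degenerate or not,
\[
\Pb^{N+M}\{V>\epsilon_b(s,r)\}\le\beta,
\]
and the supremum over these programs equals $\beta$.

(ii) If $\epsilon'\le\epsilon_b$ entrywise and $\epsilon'\ne\epsilon_b$, then $\epsilon'$ fails with probability greater than $\beta$ for some non-degenerate convex program in $\R^d$.
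\end{thm}
\begin{proof}
(i) Let $k<d$. Since $B_M(v;l)$ is strictly increasing in $l$ for $v\in(0,1)$, so is $\epsilon_b(k,l)$. Hence $\psi(k,v)$ is either zero or $B_M(v;l)$, where $l$ is the largest index with $\epsilon_b(k,l)<v$. Monotonicity in $v$ gives $\psi(k,v)\le h(k,v)$. Also $\psi(d,v)=\one\{v>b_{d-1}\}$. The inequality now follows from Theorem~\ref{thm:deg}(ii).

Take $\zeta=d$ and the rule $\theta_k(u)=\max\{u,b_k+\eta\}$. It earns the reward $1$ whenever the boundary $b+\eta$ is crossed. Letting $\eta\to0$ gives $\gamma(\epsilon_b)\ge\beta$, and Theorem~\ref{thm:exact} applies.

(ii) Let $\psi'\ge\psi$ correspond to $\epsilon'$, and let $\epsilon'(k,l)<\epsilon_b(k,l)$. Suppose first that $k<d$. For $v$ slightly below $\epsilon_b(k,l)$,
\[
\psi'(k,v)\ge B_M(v;l)>h(k,v).
\]
Modify the preceding rule by setting $\theta_k(u)=v$ for $u<v$. The event that $U_k<v<U_{k+1}$ with no crossing at an earlier level has probability $p>0$. On this event the remaining points are uniform on $[v,1]$, so the conditional crossing probability is $h(k,v)$. Letting $\eta\to0$ gives
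\[
\gamma(\epsilon')\ge\beta+p\,\big(\psi'(k,v)-h(k,v)\big)>\beta .
\]
If $k=d$, keep the rule unchanged. With positive probability there is no crossing and $\epsilon'(d,l)<U_d<b_{d-1}$. This adds a positive reward, so again $\gamma(\epsilon')>\beta$. Theorem~\ref{thm:exact} concludes the proof.
\end{proof}

\begin{rem}
The certificate is computed by bisection. On $[0,b_k]$, the function $H_k(v)=\binom Nk(1-v)^{N-k}h(k,v)$ is a polynomial. Conditioning on $U_{k+1}$ gives
\[
H_d=0,\qquad H_k(v)=\binom Nk(1-b_k)^{N-k}+(k+1)\int_v^{b_k}H_{k+1}(u)\,\dd u .
\]
For a constant boundary with $B_N(b;d-1)=\beta$, \eqref{eq:cert} reduces to the equation
\begin{equation}\label{eq:const}
B_M(v;l)=B_{N-k}\Big(\frac{b-v}{1-v};\,d-1-k\Big).
\end{equation}
This certificate never exceeds the a priori bound $b$. It is strictly smaller whenever $s<d$ and $r<M$.
\end{rem}

Theorem~\ref{thm:exact} also determines how small a single entry can be.

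\begin{clr}\label{cor:limits}
Let $k<\zeta$ and $v\in[0,1)$. A certificate that is nondecreasing in both arguments, with $\epsilon(k,l)\le v$ and $\gamma(\epsilon)\le\beta$, exists if and only if
\[
B_N(v;k)\,B_M(v;l)\le\beta .
\]
If monotonicity is required only in $l$, the condition is
\[
\binom Nkv^k(1-v)^{N-k}B_M(v;l)+k\binom Nk\int_v^1u^{k-1}(1-u)^{N-k}B_M(u;l)\,\dd u\le\beta .
\]
\end{clr}
\begin{proof}
The largest candidate equals $v$ on the entries forced by monotonicity and $1$ elsewhere. By Step~1 above, $\gamma(\epsilon)$ is the supremum of $\E\,\psi(\kappa,\tau)$ over rules. In the first case the reward is at most $B_M(v;l)\one\{U_{k+1}>v\}$, and this is approached by stopping just after $v$. In the second case only level $k$ is rewarded. Since $B_M(\cdot;l)$ is nonincreasing, it is best to stop just after $\max\{U_k,v\}$. Taking expectations gives the two expressions.
\end{proof}

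The lower limit in \cite[Theorem 7]{SY} corresponds to the integral term alone.

\section{Case Studies}\label{sec:4}
\subsection{Gap to the Variational Bound}\label{sec:gap}
Let $M=0$, $K\ge1$, $2K+1\le\zeta<N$ and $0<v\le1/2$. Take $\epsilon(k)=v$ for $k\le K$, and $\epsilon(k)=1$ otherwise. As in the proof of Corollary~\ref{cor:limits}, $\gamma(\epsilon)=B_N(v;K)$. We claim that
\begin{equation}\label{eq:gap}
\beta^*\ge\sqrt{\pi K}\,\binom NKv^K(1-v)^{N-K}.
\end{equation}
For fixed $K$ and $v$, it follows that $\liminf_{N\to\infty}\beta^*/\gamma(\epsilon)\ge\sqrt{\pi K}$.

A function $g$ feasible in \eqref{eq:SY} has nonnegative derivatives of orders $0,\dots,\zeta$. By Taylor's formula it is a nonnegative mixture of the functions $t^m$, $m<\zeta$, and $(t-t_0)_+^{\zeta-1}$, $t_0\in[0,1)$. For each of these, the ratio $v^Kg^{(K)}(1-v)/(K!\,g(1))$ is zero or equals $\binom mKp^K(1-p)^{m-K}$, with $p=v$ or $m=\zeta-1$.

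For $m\ge2K$, Stirling's bounds show that this probability is at most $\sqrt{m/(2\pi K(m-K))}\le(\pi K)^{-1/2}$. For $m<2K$ and $p\le1/2$, it is at most its value at $m=2K$. Hence $g(1)\ge\sqrt{\pi K}\,v^Kg^{(K)}(1-v)/K!$ for every feasible $g$. The $K$-th constraint in \eqref{eq:SY}, as $t\uparrow1-v$, gives \eqref{eq:gap}. Polynomials with nonnegative coefficients are among the functions just considered, so the same gap applies to the dual bound of \cite{CG23}.

\subsection{The Aircraft Example}
The aircraft design in \cite{SY} has $d=18$, $N=M=500$ and $\beta=10^{-6}$. For the outcome $(s,r)=(3,2)$, the certificate reported there is $0.0268$, under non-degeneracy. With the a priori value $b\approx0.0889$, equation \eqref{eq:const} gives about $0.026$ without that assumption. By Corollary~\ref{cor:limits}, no valid certificate that is monotone in both arguments can go below about $0.024$. The two arrays are not ordered: at $(3,M)$ the constant boundary gives $0.0889$, against $0.0486$ in \cite{SY}. The choice of boundary governs this trade-off.

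\subsection{Degenerate Programs with Validation}\label{sec:limits}
Corollary~\ref{cor:M0} and Theorem~\ref{thm:pareto} suggest that $\gamma(\epsilon)$ might bound the failure probability of every certificate for degenerate programs too. This is false already for $d=M=1$ and $N=2$.

Take $\epsilon(k,0)=1/3$ and $\epsilon(k,1)=2/3$. Then $\psi(k,v)$ is $0$ on $[0,1/3]$, $1-v$ on $(1/3,2/3]$, and $1$ beyond. For $u=0$, the expression maximized in \eqref{eq:DP} equals $\frac{16}{81}+\frac13(1-v)^3$ on $(1/3,2/3]$ and $\frac{23}{81}$ beyond. So $\gamma(\epsilon)=8/27$. Now minimize $x\in[0,2]$ subject to $x\ge\delta^{(i)}$, where $\delta$ takes the values $0,1,2$ with probabilities $\frac13-\eta,\frac13,\frac13+\eta$. As $\eta\downarrow0$, the failure probability tends to $\frac19+\frac13\cdot\frac23=\frac13>\frac8{27}$.

In unrestricted dimension, the exact answer contains a classical extremal problem. Let ${\rm ex}(n)$ be the largest number of edges in a $K$-uniform hypergraph on $n$ vertices with no complete sub-hypergraph on $K+1$ vertices. The ratio ${\rm ex}(n)/\binom nK$ decreases to the Tur\'an density $\pi_K>0$. To our knowledge, its value for general $K$ is unknown; see \cite{Ke}.

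\begin{prop}\label{prop:turan}
Let $K\ge2$, $N=K+1$, $\eta=M^{-1/2}$ and $v_M=1-2^{-1/M}$. For $k\le K$, take $\epsilon(k,0)=v_M$ and $\epsilon(k,l)=1-\eta$ for $l\ge1$. Take $\epsilon(K+1,l)=1$. As $M\to\infty$, the worst-case failure probability over convex programs of all dimensions is
\[
\tfrac12+\tfrac12(K+1)\pi_K\,\eta+o(\eta).
\]
\end{prop}
\begin{proof}
For $k\le K$, the reward is $1$ if $v>1-\eta$, and $(1-v)^M\one\{v>v_M\}\le1/2$ otherwise.

\emph{Upper bound.} Put
\[
p=\Pb^N\{s\le K,\ V>1-\eta\},\qquad q=\Pb^N\{s=K+1\},\qquad \rho=\Pb^K\{V(x_K^*)>1-\eta\}.
\]
The failure probability is at most $(1+p-q)/2$, so we may assume $q\le p$. If $s\le K$, then $x_N^*$ is the solution of $K$ scenarios and satisfies the omitted one. Thus $p\le(K+1)\eta\rho$.

In a population of size $n$, the $K$-sets whose solution has risk above $1-\eta$ form a hypergraph of expected density $\rho$. A given $(K+1)$-set is complete in it with probability at most $p+q\le2(K+1)\eta$. Hence
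\[
\rho\le{\rm ex}(n)\Big/\binom nK+2(K+1)\eta\binom n{K+1}.
\]
Letting $\eta\to0$ and then $n\to\infty$ gives $\rho\le\pi_K+o(1)$, uniformly over programs.

\emph{Lower bound.} Let $\mathcal H$ be an extremal hypergraph on $[n]$. The scenarios are the elements of $[n]$ and two symbols $\circ$ and $*$. List the following decisions. First, in order of size, comes one decision for each $A\subseteq[n]$ with $|A|<K$ or $A\in\mathcal H$; it satisfies exactly the scenarios in $A\cup\{\circ\}$. Next comes a decision $x'$ that violates only $*$. The last decision violates nothing.

Take these decisions as the vertices of a simplex, with a linear cost that increases along the list. Each scenario forces zero weight on the vertices that violate it. The unique optimum of this linear program is the first feasible vertex. Its complexity is always at most $K$, because any $K+1$ elements of $[n]$ include a $K$-set outside $\mathcal H$.

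Give $*$ a mass slightly above $v_M$ and $\circ$ a mass slightly below $\eta$. Spread the rest uniformly over $[n]$, with $n$ large. The decisions before $x'$ have risk above $1-\eta$. One of them is the solution when the sample consists of $\circ$ and an edge of $\mathcal H$, which has probability at least $(K+1)\pi_K\eta-o(\eta)$. Otherwise the solution is $x'$, whose reward is arbitrarily close to $1/2$, unless $*$ is sampled. The last event has probability $O(v_M)=o(\eta)$.
\end{proof}

\begin{rem}
In this construction the complexity never exceeds $K$, yet $\Pb^N\{V>1-\eta\}$ is of order $\eta$, whereas $B_{K+1}(1-\eta;K-1)=O(\eta^2)$. So for degenerate programs, $d$ in Theorem~\ref{thm:deg}(ii) cannot be replaced by a bound on the complexity. This agrees with the finding of \cite{MS} that removing degeneracy may require a larger combinatorial dimension.
\end{rem}

\section{Concluding Remarks}
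We determined the exact confidence of every certificate in two settings: non-degenerate programs with any number of validation tests, and arbitrary convex programs in $\R^d$ without validation. For arbitrary convex programs with validation, we constructed certificates whose confidence is exact and whose entries cannot be lowered.

We have not determined the exact confidence of every certificate when degeneracy and validation occur together. It can differ from the stopping value, and in unrestricted dimension it includes Tur\'an's hypergraph problem. Whether it has a tractable description for small fixed $d$ remains open.

\end{document}
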